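\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\range}{\mathrm{range}}
\newcommand{\set}[2]{\left\{#1 \colon #2\right\}}
\newcommand{\tr}[1]{[\![#1]\!]}

\begin{document}

\title{The uniformity of a meager ideal without pcf theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brian proved that if $X$ is a nonempty completely metrizable space with no isolated points, then $\non(\M_X) = \cf[\kappa]^\w \cdot \non(\M_{\mathbb R})$. Here $\non(\M_X)$ is the least size of a non-meager set in $X$, and $\kappa$ is the least weight of a nonempty open set. His proof uses Shelah's theorem, obtained by pcf theory, that $[\kappa]^\w$ has a stationary subset of size $\cf[\kappa]^\w$.

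We give a short, elementary proof of Brian's formula that includes a proof of Shelah's theorem. The stationary set is defined explicitly: each of its members is computed from a countable ordinal and two members of a given cofinal family.
\end{abstract}

\maketitle

\section{Introduction}

A subset of a topological space $X$ is \emph{meager} when countably many nowhere dense sets cover it. We write $\M_X$ for the family of meager sets. If $X$ is nonempty, completely metrizable and without isolated points, then $\M_X$ contains all singletons but, by the Baire Category Theorem, not $X$. Its \emph{uniformity} is
$$\non(\M_X) \,=\, \min\set{|Z|}{Z \sub X \text{ and } Z \notin \M_X}.$$
When $X$ is also separable, it has a dense $G_\delta$ subset homeomorphic to $\w^\w$. (This is a classical consequence of the Alexandrov--Urysohn theorem \cite[Theorem 7.7]{Kechris}.) So all nonempty Polish spaces without isolated points have the same uniformity, which is denoted $\non(\M)$.

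Two more cardinals are needed to describe the non-separable case:
\begin{itemize}
\item[$\circ$] $w_\downarrow(X)$ is the least weight of a nonempty open subset of $X$.
\item[$\circ$] $\cf[\kappa]^\w$ is the least size of a family of countable subsets of $\kappa$ such that each countable subset of $\kappa$ is contained in one of them.
\end{itemize}
The subject of this paper is the main result of \cite{Brian}, where it appears as Theorem 3.4.

\begin{theorem}[Brian]\label{thm:main}
Suppose $X$ is a nonempty completely metrizable space with no isolated points, and put $\kappa = w_\downarrow(X)$. Then
$$\non(\M_X) \,=\, \cf[\kappa]^\w \cdot \non(\M).$$
\end{theorem}

The difficulty lies in finding a non-meager set of this size. Brian obtains one as a union of non-meager subsets of separable subspaces, indexed by a stationary subset of $[\kappa]^\w$. To keep the union small he quotes a theorem of Shelah, by which some stationary set has size $\cf[\kappa]^\w$. He notes that every proof of that theorem then known went through pcf theory.

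Our main contribution, in Section~\ref{sec:stationary}, is a proof of Shelah's theorem from two short lemmas about sets of ordinals. It uses no scales, pcf generators, club guessing or elementary submodels.

In Section~\ref{sec:uniformity} we deduce Theorem~\ref{thm:main}. The plan of that section is Brian's, but we work directly with a metric on $X$. This removes the need for the Bing metrization theorem and for Stone's characterization of $\kappa^\w$, both used in \cite{Brian}. Besides the classical facts in the first paragraph, the only result we quote is that the weight of a metrizable space equals its density \cite[Theorem 4.1.15]{Engelking}.

\section{Stationary subsets of $[\kappa]^\w$}\label{sec:stationary}

For an infinite set $Q$, let $[Q]^\w$ be the collection of its countably infinite subsets. Recall that a subfamily of $[Q]^\w$ is \emph{cofinal} if each countable subset of $Q$ is contained in one of its members. It is \emph{club} if it is cofinal and closed under unions of increasing $\w$-sequences, and \emph{stationary} if it meets every club. (Increasing sequences of sets need not be strictly increasing.) The supersets of a given countable set form a club, so stationary families are cofinal.

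\begin{theorem}[Shelah]\label{thm:Shelah}
If $Q$ is a set of infinite cardinality $\kappa$, then some stationary $\mathcal S \sub [Q]^\w$ has size $\cf[\kappa]^\w$.
\end{theorem}

This was proved in \cite{Shelah1}, and Shioya \cite{Shioya} later gave a more direct proof, also using pcf theory. The case $\kappa<\aleph_\w$ is due to Baumgartner and Taylor \cite{BT}.

The earlier argument closest to ours is in Shelah's paper on strong covering \cite{Shelah2}. From it we take the idea of building a set $Y$ by an $\w_1$-chain that alternates between a club and a cofinal family, and then comparing two ways of writing $Y$ as an increasing union of countable sets. Recovering a set $Y$ from the function $\gamma \mapsto \sup(Y \cap \gamma)$ is also Shelah's idea. In \cite{Shelah2}, small pieces of this function are captured by an induction on $\max\mathrm{pcf}$. The new ingredient here is Lemma~\ref{lem:two}, which captures them with two members of the cofinal family. The descent along cofinal sets defined below is a variant of Todorcevic's walks on ordinals \cite{Todorcevic}.

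\medskip

If $\kappa=\w$, then $\mathcal S=\{Q\}$ satisfies the theorem. So assume $\kappa$ is uncountable. It is convenient for $Q$ to have a largest element, so we identify it with the ordinal $\kappa+1$. Fix a cofinal $\F \sub [Q]^\w$ of size $\cf[\kappa]^\w$, all of whose members contain the point $\kappa$. Since $\F$ covers $Q$, it is uncountable.

For each $\beta \leq \kappa$, fix a cofinal set $C_\beta \sub \beta$ of order type $\cf(\beta)$; in particular, $C_0=\emptyset$ and $C_{\alpha+1}=\{\alpha\}$. For $\delta<\w_1$, let $C_\beta^\delta$ consist of the first $\delta$ elements of $C_\beta$, or of all of them if there are fewer.

Suppose $B,D \sub Q$ both contain the point $\kappa$, and let $\delta<\w_1$. For $\gamma \in Q$, define
$$s_{B,D}(\gamma) \,=\, \min\set{\beta \in D}{B \cap \gamma \sub \beta}.$$
A \emph{$(B,D,\delta)$-step} leads from $\gamma$ to any one of the ordinals
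$$\min(B \setminus \xi), \qquad \text{where } \xi \in C^\delta_{s_{B,D}(\gamma)}.$$
Here $\min(B\setminus \xi)$ is the least element of $B$ that is $\geq\xi$. Both minima exist because $\kappa \in B \cap D$. Let $A(B,D,\delta)$ be the set of ordinals that can be reached from $\kappa$ in finitely many such steps, including $\kappa$ itself. This is a countable subset of $B$. We will show that
$$\mathcal S \,=\, \set{A(B,D,\delta)}{B,D \in \F \text{ and } \delta<\w_1} \,\cap\, [Q]^\w$$
is stationary.

In the next two lemmas, $Y$ is the union of an increasing $\w_1$-sequence of members of $\F$, and we write
$$s = s_{Y,Q} \qquad \text{and} \qquad Y_\delta = A(Y,Q,\delta).$$
Thus $s(\gamma)$ is the least strict upper bound of $Y \cap \gamma$. Equivalently, for all $\xi,\gamma \in Q$,
\begin{equation}\tag{$*$}
\xi<s(\gamma) \quad \Longleftrightarrow \quad \min(Y \setminus \xi)<\gamma.
\end{equation}

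\begin{lemma}\label{lem:chain}
The sets $Y_\delta$ increase with $\delta$, and $Y_\delta=\bigcup_{\varepsilon<\delta}Y_\varepsilon$ for nonzero limit $\delta$. Moreover, $\bigcup_{\delta<\w_1}Y_\delta=Y$.
\end{lemma}

\begin{proof}
The first sentence holds for the sets $C_\beta^\delta$, for each fixed $\beta$. It follows for the $Y_\delta$ because each point is reached in finitely many steps.

Let $\alpha \in Y$, and let $\gamma$ be the least member of $\bigcup_{\delta<\w_1}Y_\delta$ with $\gamma \geq \alpha$. There is one, since $\kappa \in Y_0$. Suppose $\gamma>\alpha$. Then $\alpha<s(\gamma)$, so there is some $\xi \in C_{s(\gamma)}$ with $\xi \geq \alpha$. By $(*)$,
$$\alpha \,\leq\, \min(Y \setminus \xi) \,<\, \gamma.$$
The set $Y \cap \gamma$ is cofinal in $s(\gamma)$ and $|Y|\leq\aleph_1$, so $C_{s(\gamma)}$ has order type at most $\w_1$. Hence for large enough $\delta<\w_1$ we have both $\xi \in C^\delta_{s(\gamma)}$ and $\gamma \in Y_\delta$. Then $\min(Y \setminus \xi) \in Y_\delta$, contradicting the minimality of $\gamma$. So $\gamma=\alpha$.
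\end{proof}

\begin{lemma}\label{lem:two}
For each $\delta<\w_1$ there are $B,D \in \F$ with $Y_\delta=A(B,D,\delta)$.
\end{lemma}

\begin{proof}
First choose $D \in \F$ with $s(\gamma) \in D$ for all $\gamma \in Y_\delta$. Then choose $B \in \F$ with
$$Y_\delta \cup \set{\min(Y \setminus \beta)}{\beta \in D} \,\sub\, B \,\sub\, Y.$$
The left side is a countable subset of $Y$, so any sufficiently late term of the sequence defining $Y$ will do.

Fix $\gamma \in Y_\delta$. We have $s(\gamma) \in D$ and $B \cap \gamma \sub Y \cap \gamma \sub s(\gamma)$. On the other hand, if $\beta \in D$ and $\beta<s(\gamma)$, then $\min(Y \setminus \beta)$ belongs to $B \cap \gamma$ by $(*)$, so $B \cap \gamma \not\sub \beta$. Therefore
$$s_{B,D}(\gamma) \,=\, s(\gamma).$$
Next, if $\xi \in C^\delta_{s(\gamma)}$, then $\min(Y \setminus \xi) \in Y_\delta \sub B \sub Y$, and therefore
$$\min(B \setminus \xi) \,=\, \min(Y \setminus \xi).$$
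So from any point of $Y_\delta$, the $(B,D,\delta)$-steps are exactly the $(Y,Q,\delta)$-steps. By induction on the number of steps, the two kinds of step reach the same ordinals from $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Shelah}]
Let $\C \sub [Q]^\w$ be club. By recursion on $i<\w_1$, choose $E_i \in \C$ and $B_i \in \F$ such that
$$\textstyle \bigcup_{j<i}B_j \,\sub\, E_i \,\sub\, B_i,$$
and let $Y=\bigcup_{i<\w_1}B_i=\bigcup_{i<\w_1}E_i$. Every countable subset of $Y$ is contained in some $E_i$ and, by Lemma~\ref{lem:chain}, in some $Y_\delta$. So we can find countable ordinals $\delta_0<\delta_1<\cdots$ and $i_0,i_1,\dots$ with
$$Y_{\delta_0} \,\sub\, E_{i_0} \,\sub\, Y_{\delta_1} \,\sub\, E_{i_1} \,\sub\, \cdots.$$
Let $\delta=\sup_n\delta_n$. Then $Y_\delta=\bigcup_n E_{i_n} \in \C$ by Lemma~\ref{lem:chain}, and $Y_\delta \in \mathcal S$ by Lemma~\ref{lem:two}. Thus $\mathcal S$ is stationary. Finally, $|\mathcal S| \leq |\F|^2\cdot\aleph_1=\cf[\kappa]^\w$, and equality holds because $\mathcal S$ is cofinal.
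\end{proof}

\section{Non-meager subsets of a completely metrizable space}\label{sec:uniformity}

Throughout this section, $X$ and $\kappa$ are as in Theorem~\ref{thm:main}, and $X$ carries a fixed complete metric. As $X$ has no isolated points, $\kappa$ is infinite.

A \emph{cellular family} is a disjoint family of nonempty open sets. For a cardinal $\lambda$, the space $\lambda^\w$ has the basic open sets $\tr{t}=\set{y \in \lambda^\w}{t \sub y}$, where $t \in \lambda^{<\w}$.

The lower bound for $\non(\M_X)$ rests on two lemmas. The first is well known (see the discussion of cellularity in \cite[Section 2]{Brian}), and we include its proof for completeness.

\begin{lemma}\label{lem:cellular}
Every nonempty open $U \sub X$ contains a cellular family of size $\kappa$.
\end{lemma}

\begin{proof}
Being an infinite metric space, $U$ contains an infinite cellular family $\set{U_n}{n \in \w}$. So assume $\kappa>\w$. Write $\kappa=\sup_n\mu_n$, where each $\mu_n$ is a cardinal of uncountable cofinality: take $\mu_n=\kappa$ if $\cf(\kappa)>\w$, and use successor cardinals otherwise.

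Fix $n$, and for each $k\in\w$ take a maximal $2^{-k}$-separated subset of $U_n$. The union of these sets is dense in $U_n$, so it has size at least $\kappa$. Hence for some $k$, the $k$th set has size at least $\mu_n$. The open balls of radius $2^{-k-1}$ in $U_n$ about $\mu_n$ of its points form a cellular family. The union over $n$ of these families is as required.
\end{proof}

\begin{lemma}\label{lem:labels}
If $\lambda \leq \kappa$ is an infinite cardinal, then $\non(\M_{\lambda^\w}) \leq \non(\M_X)$.
\end{lemma}

\begin{proof}
We define open sets called \emph{cells}, each cell of level $n$ carrying a label in $\lambda^n$. The only cell of level $0$ is $X$, with the empty label. Given a cell $U$ of level $n$ with label $t$, Lemma~\ref{lem:cellular} provides a cellular family of size $\lambda$ in $U$. Shrink its members to have diameter $<2^{-n}$, and extend it to a cellular family in $U$ that is maximal subject to this bound on diameters. Its union is then dense in $U$. Declare its members to be cells of level $n+1$, and give them labels of the form $t^\frown\alpha$, using every $\alpha<\lambda$ at least once.

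The cells of any one level are disjoint and have dense union. So the set $G$ of points lying in a cell of every level is co-meager. For $x \in G$, let $\varphi(x) \in \lambda^\w$ be the union of the labels of the cells containing $x$.

Suppose $N \sub \lambda^\w$ is nowhere dense and $V \sub X$ is open and nonempty. Since each level has dense union and the diameters tend to $0$, $V$ contains a cell $U$. Extend the label of $U$ to a finite sequence $t$ with $\tr{t} \cap N=\emptyset$. Some cell inside $U$ has label $t$, and this cell misses $\varphi^{-1}[N]$. Hence $\varphi^{-1}[N]$ is nowhere dense in $X$.

It follows that preimages of meager sets are meager. So if $Z \sub X$ is non-meager, then $\varphi[Z \cap G]$ is a non-meager subset of $\lambda^\w$ of size at most $|Z|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the lower bound. Lemma~\ref{lem:labels} with $\lambda=\w$ gives $\non(\M) \leq \non(\M_X)$. Now let $W \sub \kappa^\w$ be non-meager. For each $\alpha<\kappa$, the sequences that omit the value $\alpha$ form a nowhere dense set. So for each $A \in [\kappa]^\w$, some $y \in W$ omits no member of $A$. The infinite ranges of members of $W$ therefore form a cofinal family, and $|W| \geq \cf[\kappa]^\w$. Lemma~\ref{lem:labels} with $\lambda=\kappa$ now gives $\cf[\kappa]^\w \leq \non(\M_X)$. Thus
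$$\cf[\kappa]^\w\cdot\non(\M) \,\leq\, \non(\M_X).$$

For the upper bound, take a nonempty open $U \sub X$ of weight $\kappa$, and a dense subset $Q$ of $U$ of size $\kappa$. By Theorem~\ref{thm:Shelah}, there is a stationary $\mathcal S \sub [Q]^\w$ of size $\cf[\kappa]^\w$. Whenever $A \in \mathcal S$ has no isolated points, its closure $\overline A$ in $X$ is a Polish space with no isolated points, and we choose a set $Z_A \sub \overline A$ of size $\non(\M)$ that is non-meager in $\overline A$. Let $Z$ be the union of these sets $Z_A$. Then $|Z| \leq \cf[\kappa]^\w\cdot\non(\M)$, and it remains to see that $Z$ is non-meager in $X$.

Let $F_n$, for $n\in\w$, be closed nowhere dense subsets of $X$. For $q \in Q$ and $n,k \in \w$, the set $F_n \cup \{q\}$ is closed and nowhere dense, so we can choose a point
$$g_{n,k}(q) \,\in\, Q \setminus (F_n \cup \{q\})$$
within distance $2^{-k}$ of $q$. The members of $[Q]^\w$ closed under the countably many functions $g_{n,k}$ form a club, so one of them, say $A$, lies in $\mathcal S$. Then $A$ has no isolated points, and $A \setminus F_n$ is dense in $\overline A$ for every $n$. Thus $Z_A$ is defined, and each $F_n \cap \overline A$ is nowhere dense in $\overline A$. The sets $F_n$ therefore do not cover $Z_A$, and so they do not cover $Z$.
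\end{proof}

\begin{remark}
Brian also shows that $\non(\M_X) \leq \cf[\kappa]^\w\cdot\non(\M)$ when $X$ is a locally compact Hausdorff space without isolated points and $\kappa$ is the least $\pi$-weight of a nonempty open subset \cite[Theorem 5.2]{Brian}. That proof depends on pcf theory only through Theorem~\ref{thm:main} for the space $\kappa^\w$. So the argument above removes pcf theory from this bound as well.
\end{remark}

\end{document}
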